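# Optimal Convergence of Safe Gradient Methods under Unknown Convex Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

We study convex minimization under $m$ unknown convex constraints when every oracle query must be feasible. This is the setting of safe learning. The best guarantees known to us are $\mathcal O(1/\varepsilon)$ queries for smooth problems with exact gradients and, under noise, $\tilde{\mathcal O}(\varepsilon^{-6})$ queries, or $\tilde{\mathcal O}(\varepsilon^{-4})$ for one constraint. Methods that may query infeasible points need only $\mathcal O(\varepsilon^{-1/2})$ and $\tilde{\mathcal O}(\varepsilon^{-2})$. We close both gaps. A single accelerated method keeps all queries strictly feasible with probability $1-\delta$. It needs $\mathcal O(\varepsilon^{-1/2})$ queries in the exact smooth case and $\mathcal O(\varepsilon^{-2}\log(m/\delta))$ queries in the noisy or nonsmooth case. Lower bounds show that these rates cannot be improved even by unsafe methods. The proof adapts a continuity argument developed by Tyurin (2026) for generalized smoothness, and it uses smoothness only inside the feasible set.

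## 1 Introduction

We consider the problem

$$\min_{x\in X} f(x)\quad\text{subject to}\quad g_i(x)\le 0,\quad i=1,\dots,m, \tag{1}$$

where $X\subset\mathbb R^d$ is a known compact convex set of diameter at most $D$. The functions $f,g_1,\dots,g_m$ are convex and continuous on $X$, and are available only through an oracle. Let $\mathcal F$ be the feasible set, $x^*$ a solution, and $f^*=f(x^*)$. An *$\varepsilon$-solution* is a point $x\in\mathcal F$ with $f(x)-f^*\le\varepsilon$.

When a query is an experiment on a physical system, an infeasible query may cause damage. A method is called *safe* if all its queries lie in $\mathcal F$. It starts from one point known to be strictly feasible and must discover the boundary without crossing it.

Without this requirement, the optimal dependence on $\varepsilon$ is known: $\varepsilon^{-1/2}$ for smooth functions and exact oracles (Nesterov, 2018; Zhang & Lan, 2022), and $\varepsilon^{-2}$ under noise (Lan & Zhou, 2020). The known safe methods are polynomially slower (Table 1). This leaves an *open problem*:

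> Can a method that never queries an infeasible point match the oracle complexity of unrestricted methods, with acceleration and with noisy constraints?

We show that it can.

**Table 1.** Dependence on $\varepsilon$ of the number of queries made by safe first-order methods.

| Setting | Best previous bound known to us | This paper |
|---|---|---|
| Smooth, exact oracle | $\varepsilon^{-1}$ (Bolte et al., 2020; Boob et al., 2025) | $\varepsilon^{-1/2}$ |
| Smooth, strongly convex, exact oracle | linear, not accelerated (Boob et al., 2025) | $\sqrt{L/\mu}\,\log(1/\varepsilon)$ |
| Smooth, noisy, $m$ constraints | $\tilde{\mathcal O}(\varepsilon^{-6})$ (Usmanova et al., 2024) | $\varepsilon^{-2}\log(m/\delta)$ |
| Smooth, noisy, one constraint | $\tilde{\mathcal O}(\varepsilon^{-4})$ (Usmanova & Levy, 2025) | $\varepsilon^{-2}\log(1/\delta)$ |
| Nonsmooth, noisy | – | $\varepsilon^{-2}\log(m/\delta)$ |

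### 1.1 Related work

**Feasible methods with exact constraints.** The moving balls method (Auslender et al., 2010) minimizes over quadratic upper models of the constraints. This method and its relatives converge at rate $1/k$ on convex problems (Bolte et al., 2020; Boob et al., 2025). Feasible level-set methods (Lin et al., 2018; 2020) keep their outer iterates feasible, but their inner solvers may query infeasible points.

**Safe learning under noise.** Sui et al. (2015) use Gaussian process models, and Usmanova et al. (2019) treat unknown linear constraints. For general smooth constraints, the closest works are the log-barrier method of Usmanova et al. (2024) and the primal-dual method of Usmanova & Levy (2025). The latter reaches $\tilde{\mathcal O}(\varepsilon^{-2})$ for one constraint when the objective is strongly convex. Both papers also cover nonconvex problems, which we do not.

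**Guarantees at the query points.** Nesterov & Shikhman (2015) and Cutkosky (2019) give methods whose query points themselves converge. Tyurin (2026) uses such a guarantee to accelerate unconstrained minimization under $\ell$-smoothness; see Rudomanov et al. (2026) for later work on that setting. In his problem the descent inequality is valid only in a region of small curvature, and it is also the only tool for showing that the method stays there. He breaks this circle by examining the first step size at which the inequality could fail. We apply this idea to a region defined by unknown constraints.

**Other borrowed tools.** The three-sequence update is that of Auslender & Teboulle (2006) and Lan (2012). Linearized constraints inside an accelerated step appear in Nesterov (2018) and Zhang & Lan (2022). Our potential for accumulated constraint values follows exponential multiplier methods (Bertsekas, 1982) and virtual queues (Yu et al., 2017).

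### 1.2 Contributions

Section 3 gives a safe method that makes one query per iteration and covers smooth, nonsmooth and noisy problems in one bound. Section 4 adds restarts. These give an accelerated linear rate under quadratic growth, and a leading term that depends only on the curvature at the solutions. Section 5 proves lower bounds that also apply to unsafe methods.

## 2 Preliminaries

**Notation.** Norms are Euclidean, and $[m]=\{1,\dots,m\}$. We write $\mathcal F(t)=\{x\in\mathcal F: f(x)-f^*\le t\}$. At each $y\in\mathcal F$ we fix subgradients $\nabla f(y)$ and $\nabla g_i(y)$. A random vector $Z$ has *size at most $s$* if $\mathbb E\exp(\|Z\|^2/s^2)\le e$ conditionally on the past. Size $0$ means $Z=0$.

**Assumption 2.1.** We are given $x^0\in X$ and $\beta,\Delta>0$ such that $g_i(x^0)\le-\beta$ for all $i\in[m]$ and $f(x^0)-f^*\le\Delta$.

**Assumption 2.2.** For all $x,y\in\mathcal F(4\Delta)$,

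$$f(x)\le f(y)+\langle\nabla f(y),x-y\rangle+\tfrac{L_f}{2}\|x-y\|^2+M_f\|x-y\|.$$

Every $g_i$ satisfies the same inequality with constants $L_g,M_g$.

Smooth functions have $M_f=M_g=0$, and Lipschitz functions have $L_f=L_g=0$. No such bound is required outside $\mathcal F(4\Delta)$.

**Assumption 2.3.** A query at $y\in\mathcal F$ returns estimates $\widehat\nabla f$, $\widehat\nabla g_i$ and $\hat g_i$ of $\nabla f(y)$, $\nabla g_i(y)$ and $g_i(y)$ for all $i\in[m]$. Conditionally on the past, the errors have mean zero and sizes at most $\sigma_f$, $\sigma_g$ and $\nu$, respectively. They may depend on one another.

For a confidence level $\delta\in(0,1)$, define

$$\Lambda=\frac\Delta\beta,\qquad L=L_f+2\Lambda L_g,\qquad M=M_f+2\Lambda M_g,$$

$$\sigma=\sigma_f+2\Lambda\sigma_g,\qquad \Sigma=\sigma D+2\Lambda\nu,\qquad \iota=\log\frac{4(m+1)}{\delta}.$$

The ratio $\Lambda$ is the usual Slater bound on the Lagrange multipliers.

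## 3 Smooth, Nonsmooth and Noisy Problems

> **Algorithm 1: Safe accelerated gradient method**
>
> **Input:** $x^0$, $\Delta$, $\beta$, $D$, $\delta$, a horizon $N$, and a parameter $E>0$.
>
> Set $A_0=21E/\Delta$, $\ \tau=E/\iota$, $\ b=2E/N$, $\ u^0=x^0$, and $S_{i,0}=0$ for $i\in[m]$.
>
> **For** $k=1,\dots,N$:
>
> 1. Set $A_k=A_{k-1}+k$ and $\theta_k=k/A_k$.
> 2. Query the oracle at $y^k=(1-\theta_k)x^{k-1}+\theta_ku^{k-1}$.
> 3. Form $\hat f_k(u)=\langle\widehat\nabla f,u-y^k\rangle$ and $\hat c_{i,k}(u)=2\Lambda\big(\hat g_i+\langle\widehat\nabla g_i,u-y^k\rangle\big)$.
> 4. Let $X_k=\{u\in X:\hat f_k(u)\le b,\ \hat c_{i,k}(u)\le b\ \text{for all } i\in[m]\}$. Stop if $X_k$ is empty.
> 5. Let $u^k$ minimize over $X_k$ the function
> $$k\hat f_k(u)+\tau\log\Big(1+\sum_{i=1}^m e^{(S_{i,k-1}+k\hat c_{i,k}(u))/\tau}\Big)+\frac{2E}{D^2}\|u-u^{k-1}\|^2.$$
> 6. Set $S_{i,k}=S_{i,k-1}+k\hat c_{i,k}(u^k)$ and $x^k=(1-\theta_k)x^{k-1}+\theta_ku^k$.
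>
> **Output:** $x^N$.

Step 5 is an explicit strongly convex problem and uses no oracle calls. The points $u^k$ may be infeasible, but they are never queried.

**Theorem 3.1.** *Suppose that Assumptions 2.1–2.3 hold and*

$$E\ge LD^2+\big(MD+\Sigma\sqrt\iota\,\big)N^{3/2}. \tag{2}$$

*With probability at least $1-\delta$, Algorithm 1 completes all $N$ iterations, and for every $k\le N$ we have $x^k,y^k\in\mathcal F(4\Delta)$ and*

$$\max_{i\in[m]} g_i(y^k)\le-\frac{E}{2\Lambda A_k}<0,\qquad f(x^k)-f^*\le\frac{30E}{A_k}.$$

Since $A_N\ge N^2/2$, this gives the following complexity.

**Theorem 3.2.** *Suppose that Assumptions 2.1–2.3 hold. Take*

$$N=\left\lceil\max\left\{1,\ D\sqrt{\frac{120L}{\varepsilon}},\ \Big(\frac{120(MD+\Sigma\sqrt\iota)}{\varepsilon}\Big)^2\right\}\right\rceil,\qquad E=\frac{\varepsilon N^2}{60}.$$

*With probability at least $1-\delta$, all queries of Algorithm 1 are strictly feasible and $x^N$ is an $\varepsilon$-solution. The number of queries is*

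$$\mathcal O\left(1+D\sqrt{\frac L\varepsilon}+\frac{M^2D^2}{\varepsilon^2}+\frac{\Sigma^2\log(2m/\delta)}{\varepsilon^2}\right). \tag{3}$$

### 3.1 Example: smooth problems with an exact oracle

If $M=\Sigma=0$, the guarantee holds with certainty. The bound (3) becomes $\mathcal O\big(1+D\sqrt{(L_f+\Lambda L_g)/\varepsilon}\big)$, with no logarithms and no dependence on $m$ or $d$.

Only the curvature at feasible points enters. For $g(x)=e^{\|x\|^2}-e$ we may take $L_g=6e$, although the curvature on $X$ can be exponential in $D^2$.

### 3.2 Discussion

Earlier safe methods certify each step from an estimate of the current slack. Near a solution the slack can be of order $\varepsilon$, so such an estimate costs about $\varepsilon^{-2}$ samples.

Algorithm 1 certifies a query from the whole history. The sum $S_{i,k}$ pools measurements taken at different points, so their errors average out. The initial weight $A_0$ keeps a fraction $A_0/A_k$ of the safe point $x^0$ in $x^k$. The resulting margin shrinks at the same rate as the optimization error.

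### 3.3 Proof sketch

Define the test functions

$$h_0=f-f^*,\qquad h_i=f-f^*+2\Lambda g_i\quad(i\in[m]).$$

They satisfy

$$h_i(x^*)\le0\ \ (0\le i\le m),\qquad h_0(x^0)\le\Delta,\qquad h_i(x^0)\le-\Delta\ \ (i\in[m]). \tag{4}$$

We prove $A_kh_i(x^k)\le A_0h_i(x^0)+9E$ for all $i$ at once. For $i=0$ this is the convergence rate. For $i\ge1$ the right-hand side is negative, by the choice of $A_0$. At a feasible point we have $f\ge f^*$, so $h_i<0$ forces $g_i<0$.

This argument is circular. Both Assumption 2.2 and the inequality $f\ge f^*$ require the new point to be feasible already. Following Tyurin (2026), we move continuously from the old point to the new one and examine the first point on the boundary. Both inequalities are still valid there, and they show that the point is strictly inside, which is a contradiction.

The next query extrapolates beyond $x^k$ toward $u^k$. The restriction $u^k\in X_k$ bounds the effect of this extrapolation, and a second continuity argument finishes the induction.

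## 4 Restarts and Improved Rates

Let $L(t)$ and $M(t)$ denote the constants $L$ and $M$ when Assumption 2.2 is imposed on $\mathcal F(t)$. Let $R(t)>0$ bound the distance from any point of $\mathcal F(t)$ to the solution set. The choice $R(t)=D$ is always valid.

> **Algorithm 2: Restarted method**
>
> Set $z^0=x^0$ and $J=\lceil\log_2(\Delta/\varepsilon)\rceil$. **For** $s=0,\dots,J-1$:
>
> 1. Set $\varepsilon_s=2^{-s-1}\Delta$ and $R_s=R(4\varepsilon_s)$.
> 2. Run Algorithm 1 from $z^s$ on $\{x\in X:\|x-z^s\|\le R_s\}$, tuned as in Theorem 3.2. Use gap $4\varepsilon_s$, margin $2^{-s}\beta$, accuracy $\varepsilon_s$ and confidence level $2^{s-J}\delta$. Call the output $\bar x^s$.
> 3. Set $z^{s+1}=(1-2^{-s-1})\bar x^s+2^{-s-1}x^0$.
>
> **Output:** $\bar x^{J-1}$.

**Theorem 4.1.** *Suppose that Assumptions 2.1 and 2.3 hold, that $L(\cdot)$, $M(\cdot)$ and $R(\cdot)$ are known, and that $\varepsilon<\Delta$. With probability at least $1-\delta$, Algorithm 2 makes only strictly feasible queries and returns an $\varepsilon$-solution. The queries of stage $s$ lie in $\mathcal F(16\varepsilon_s)$, and their number is*

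$$\mathcal O\left(1+R_s\sqrt{\frac{L(16\varepsilon_s)}{\varepsilon_s}}+\frac{M(16\varepsilon_s)^2R_s^2+(\sigma^2R_s^2+\Lambda^2\nu^2)(\iota+J-s)}{\varepsilon_s^2}\right).$$

### 4.1 Example: quadratic growth

Suppose that on $\mathcal F$ the gap $f-f^*$ is at least $\mu/2$ times the squared distance to the solution set. This holds if $f$ is $\mu$-strongly convex. Take $R(t)=\sqrt{2t/\mu}$, and take $L$ and $M$ valid on all of $\mathcal F$. Summing over the stages gives

$$\mathcal O\left(\Big(1+\sqrt{\frac L\mu}\Big)\log\frac{2\Delta}{\varepsilon}+\frac{M^2+\sigma^2\iota}{\mu\varepsilon}+\frac{\Lambda^2\nu^2\iota}{\varepsilon^2}\right)$$

safe queries, for any number of constraints.

### 4.2 Example: generalized smoothness

Suppose that the oracle is exact and all functions are twice continuously differentiable near $\mathcal F$. Take $M(t)=0$, $R(t)=D$ and

$$L(t)=\max_{\mathcal F(t)}\|\nabla^2f\|+2\Lambda\max_i\max_{\mathcal F(t)}\|\nabla^2g_i\|.$$

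By compactness, $L(t)\to L(0)$ as $t\to0$. If $L(0)>0$, all but a fixed number of stages cost $\mathcal O(D\sqrt{L(0)/\varepsilon_s})$. The total is therefore

$$\mathcal O\big(D\sqrt{L(0)/\varepsilon}\big)+T,$$

where $T$ does not depend on $\varepsilon$. This is a safe, constrained counterpart of the bound $\mathcal O(\sqrt{\ell(0)}R/\sqrt\varepsilon)+T$ of Tyurin (2026).

## 5 Lower Bounds

**Theorem 5.1.** *Fix the parameters of Section 2, with $\varepsilon\le\Delta/12$ and $\delta\le1/16$. Consider a method that may query any point of $X$ and makes at most $N$ queries. Suppose that it returns an $\varepsilon$-solution with probability at least $1-\delta$ on every problem satisfying Assumptions 2.1–2.3, in every dimension. Then, for a universal constant $c>0$:*

*(a) if the method is deterministic, then $N+1\ge c\big(D\sqrt{L/\varepsilon}+M^2D^2/\varepsilon^2\big)$;*

*(b) for every method, $N\ge c\big(\sigma_f^2D^2\log(1/\delta)+\Lambda^2\nu^2\log(m/\delta)\big)/\varepsilon^2$.*

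Algorithm 1 uses no internal randomness, so both parts apply to it. The bound (3) is thus optimal up to a constant factor among deterministic methods when the oracle is exact, and also when $\sigma D=\mathcal O(\Lambda\nu)$. It is optimal up to a factor $\log(2m)$ whenever $\sigma_gD=\mathcal O(\nu)$. In these regimes, safety does not increase the worst-case complexity.

## 6 Conclusion

Safe convex optimization has the same optimal rates as convex optimization with unrestricted queries. Our method needs the problem constants as input and solves its explicit subproblem exactly. Our lower bound does not cover the $\sigma_g$ term when the constraint values are much more accurate than their gradients. The optimal safe rates for nonconvex problems, and for oracles that return only noisy values, are not settled here.

## References

- Auslender, A., Shefi, R., Teboulle, M. (2010). A moving balls approximation method for a class of smooth constrained minimization problems. *SIAM J. Optim.*
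- Auslender, A., Teboulle, M. (2006). Interior gradient and proximal methods for convex and conic optimization. *SIAM J. Optim.*
- Bertsekas, D. (1982). *Constrained Optimization and Lagrange Multiplier Methods.*
- Bolte, J., Chen, Z., Pauwels, E. (2020). The multiproximal linearization method for convex composite problems. *Math. Program.*
- Boob, D., Deng, Q., Lan, G. (2025). Level constrained first order methods for function constrained optimization. *Math. Program.*
- Cutkosky, A. (2019). Anytime online-to-batch, optimism and acceleration. *ICML.*
- Guzmán, C., Nemirovski, A. (2015). On lower complexity bounds for large-scale smooth convex optimization. *J. Complexity.*
- Lan, G. (2012). An optimal method for stochastic composite optimization. *Math. Program.*
- Lan, G., Zhou, Z. (2020). Algorithms for stochastic optimization with function or expectation constraints. *Comput. Optim. Appl.*
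- Lin, Q., Nadarajah, S., Soheili, N. (2018). A level-set method for convex optimization with a feasible solution path. *SIAM J. Optim.*
- Lin, Q., Nadarajah, S., Soheili, N., Yang, T. (2020). A data efficient and feasible level set method for stochastic convex optimization with expectation constraints. *JMLR.*
- Nesterov, Y. (2018). *Lectures on Convex Optimization.*
- Nesterov, Y., Shikhman, V. (2015). Quasi-monotone subgradient methods for nonsmooth convex minimization. *J. Optim. Theory Appl.*
- Rudomanov, M., Fomin, I., Gasnikov, A., Stonyakin, F. (2026). Descending Everest, Part I: Oracle complexity of convex optimization under $(L_0,L_1)$-smoothness. arXiv:2610.21461.
- Sui, Y., Gotovos, A., Burdick, J., Krause, A. (2015). Safe exploration for optimization with Gaussian processes. *ICML.*
- Tsybakov, A. (2009). *Introduction to Nonparametric Estimation.*
- Tyurin, A. (2026). Near-optimal convergence of accelerated gradient methods under generalized and $(L_0,L_1)$-smoothness. *ICML.* arXiv:2508.06884.
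- Usmanova, I., As, Y., Kamgarpour, M., Krause, A. (2024). Log barriers for safe black-box optimization with application to safe reinforcement learning. *JMLR.*
- Usmanova, I., Krause, A., Kamgarpour, M. (2019). Safe convex learning under uncertain constraints. *AISTATS.*
- Usmanova, I., Levy, K. Y. (2025). Safe primal-dual optimization with a single smooth constraint. Preprint.
- Yu, H., Neely, M., Wei, X. (2017). Online convex optimization with stochastic constraints. *NeurIPS.*
- Zhang, Z., Lan, G. (2022). Solving convex smooth function constrained optimization is almost as easy as unconstrained optimization. Preprint.

## Appendix A. Auxiliary Lemmas

In Appendices A, B and C.1 we assume (2) and write $\mathcal G=\mathcal F(4\Delta)$.

**Lemma A.1 (no first exit).** *Let $v\in\mathcal G$ and $v'\in X$. Suppose that every $w\in[v,v']\cap\mathcal G$ satisfies $\max_ig_i(w)<0$ and $h_0(w)<4\Delta$. Then $v'\in\mathcal G$.*

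*Proof.* The set $\{t\in[0,1]:v+t(v'-v)\in\mathcal G\}$ is nonempty and closed. By continuity and the strict inequalities, it is also open in $[0,1]$. Hence it equals $[0,1]$. ∎

We now fix notation for the linear models. Let $f_k$ and $c_{i,k}$ be the noiseless versions of $\hat f_k$ and $\hat c_{i,k}$, and put $c_{0,k}=\hat c_{0,k}=0$. For $0\le i\le m$, define

$$\bar h_{i,k}=h_0(y^k)+f_k+c_{i,k},\qquad \hat h_{i,k}=h_0(y^k)+\hat f_k+\hat c_{i,k},\qquad n_{i,k}=\hat h_{i,k}-\bar h_{i,k}.$$

Thus $\bar h_{i,k}$ is the linearization of $h_i$ at $y^k$, and $n_{i,k}$ is a random affine function. Let

$$H_{i,k}=\sum_{t\le k}t\,\hat h_{i,t}(u^t),\qquad \Phi(H)=\tau\log\sum_{i=0}^me^{H_i/\tau}.$$

Dropping the index $i$ denotes the vector of all $m+1$ components.

For the analysis, we stop the process when $y^k\notin\mathcal F$ or $X_k=\emptyset$, and set all later errors to zero.

**Lemma A.2.** *With probability at least $1-\delta$, the following hold for all $k\le N$ and $0\le i\le m$:*

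1. *$|\hat f_k-f_k|\le b$ and $|\hat c_{i,k}-c_{i,k}|\le b$ on $X$;*
2. *$\sum_{t\le k}\big[\Phi(H_{t-1}+t\,n_t(x^*))-\Phi(H_{t-1})\big]\le2E$;*
3. *$-\sum_{t\le k}t\,n_{i,t}(u^{t-1})\le2E$;*
4. *$\sum_{t\le k}t^2\|\nabla n_{i,t}\|^2\le2E^2/D^2$.*

*Proof.* Sizes are subadditive, because $s\mapsto e^{s^2}$ is convex. Hence $\nabla n_{i,t}$ has size at most $\sigma$. If $u\in X$ is determined by the past, then $n_{i,t}(u)$ is centered and has size at most $\Sigma$. The suprema over $X$ in item 1 also have size at most $\Sigma$.

A centered real variable $Z$ of size at most $s$ satisfies

$$\mathbb E\,e^{\lambda Z}\le e^{\lambda^2s^2}\quad\text{for all real }\lambda. \tag{5}$$

For $|\lambda|s\le1$, this follows from $e^x\le x+e^{x^2}$ and Jensen's inequality. For $|\lambda|s>1$, it follows from $\lambda Z\le\lambda^2s^2/2+Z^2/(2s^2)$ and Jensen's inequality.

Note that $\iota\ge1$, and that (2) gives $N^3\Sigma^2\iota\le E^2$.

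*Item 1.* We have $b^2\ge4N\iota\Sigma^2$. By Markov's inequality, each of the $(m+1)N$ nontrivial bounds fails with probability at most $e^{1-4N\iota}$. The total is at most $(m+1)e^{-\iota}$.

*Item 2.* The $t$-th summand equals $\tau\log Z_t$, where

$$Z_t=\sum_ip_{i,t}\,e^{t\,n_{i,t}(x^*)/\tau}$$

and the probability vector $p_{i,t}\propto e^{H_{i,t-1}/\tau}$ is determined by the past. By (5), the product $\prod_{t\le k}Z_te^{-t^2\Sigma^2/\tau^2}$ is a nonnegative supermartingale. Also,

$$\sum_{t\le N}t^2\Sigma^2/\tau^2\le N^3\Sigma^2\iota^2/E^2\le\iota.$$

Ville's inequality now gives $\sum_{t\le k}\log Z_t\le2\iota$ for all $k$, except with probability $e^{-\iota}$. Multiplying by $\tau=E/\iota$ gives the claim.

*Item 3.* For each $i$, repeat the argument with $Z_t=e^{-t\,n_{i,t}(u^{t-1})/\tau}$. The total failure probability is at most $(m+1)e^{-\iota}$.

*Item 4.* This is trivial if $\sigma=0$. Otherwise $\mathbb E\exp(\sum_{t\le N}\|\nabla n_{i,t}\|^2/\sigma^2)\le e^N$. So, except with probability $e^{-\iota}$ for each $i$,

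$$\sum_{t\le N}t^2\|\nabla n_{i,t}\|^2\le N^2\sigma^2(N+\iota)\le2N^3\sigma^2\iota\le2E^2/D^2.$$

The four failure probabilities add up to at most $(3m+4)e^{-\iota}\le\delta$. ∎

## Appendix B. Main Descent Lemma

Put $\omega(s)=\frac L2s^2+Ms$ and

$$W_{i,k}=\sum_{t\le k}\Big[t\,\bar h_{i,t}(u^t)+A_t\,\omega(\|x^t-y^t\|)\Big].$$

The next lemma uses neither Assumption 2.2 nor the feasibility of $x^k$.

**Lemma B.1.** *On the event of Lemma A.2, suppose that $y^1,\dots,y^k\in\mathcal F$. Then $X_1,\dots,X_k$ contain $x^*$, and $W_{i,k}\le9E$ for all $0\le i\le m$.*

*Proof.* Let $t\le k$. By convexity and the feasibility of $y^t$,

$$f_t(x^*)\le f^*-f(y^t)\le0,\qquad c_{i,t}(x^*)\le2\Lambda g_i(x^*)\le0\quad(i\in[m]).$$

Item 1 of Lemma A.2 then gives $x^*\in X_t$.

The vector $H_{t-1}$ differs from $(0,S_{1,t-1},\dots,S_{m,t-1})$ by a multiple of the all-ones vector $\mathbf 1$. Moreover, $\Phi(H+s\mathbf 1)=\Phi(H)+s$. Therefore $u^t$ minimizes

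$$\Phi\big(H_{t-1}+t\,\hat h_t(u)\big)+\frac{2E}{D^2}\|u-u^{t-1}\|^2$$

over $X_t$. This function is $4E/D^2$-strongly convex.

We compare its values at $u^t$ and at $x^*$. By convexity and (4), $\hat h_{i,t}(x^*)\le n_{i,t}(x^*)$. Since $\Phi$ is nondecreasing in each coordinate,

$$\Phi(H_t)+\frac{2E}{D^2}\Big(\|u^t-u^{t-1}\|^2+\|u^t-x^*\|^2\Big)\le\Phi\big(H_{t-1}+t\,n_t(x^*)\big)+\frac{2E}{D^2}\|u^{t-1}-x^*\|^2.$$

Define $p\ge0$ by $p^2=D^{-2}\sum_{t\le k}\|u^t-u^{t-1}\|^2$. Sum the last inequality over $t\le k$. Using item 2, $\Phi(0)=\tau\log(m+1)\le E$ and $\|u^0-x^*\|\le D$, we get

$$H_{i,k}\le\Phi(H_k)\le5E-2Ep^2.$$

Next, write

$$\bar h_{i,t}(u^t)=\hat h_{i,t}(u^t)-n_{i,t}(u^{t-1})-\langle\nabla n_{i,t},u^t-u^{t-1}\rangle.$$

Items 3 and 4 and the Cauchy–Schwarz inequality give

$$\sum_{t\le k}t\,\bar h_{i,t}(u^t)\le7E-2Ep^2+\sqrt2\,Ep.$$

Finally, $x^t-y^t=\theta_t(u^t-u^{t-1})$ and $A_t\ge t^2/2$. Hence, by (2),

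$$\sum_{t\le k}A_t\,\omega(\|x^t-y^t\|)\le\sum_{t\le k}\Big(L\|u^t-u^{t-1}\|^2+Mt\|u^t-u^{t-1}\|\Big)\le Ep^2+Ep.$$

Adding the last two bounds, $W_{i,k}\le7E+E\big((1+\sqrt2)p-p^2\big)\le9E$. ∎

## Appendix C. Convergence Theorems

### C.1 Proof of Theorem 3.1

We work on the event of Lemma A.2. Three elementary facts will be used:

- $E/A_k\le\Delta/21$ for all $k\ge0$.
- $\theta_k\le2/(k+1)$. For $k\ge2$ this gives $\theta_k\le2/3$ and $\theta_{k-1}/\theta_k=\frac{k-1}k+\theta_{k-1}\le\frac32$.
- For $s\ge1$ and $1\le k\le N$,

$$A_k\,\omega(s\theta_kD)\le s^2(LD^2+MDN)\le s^2E. \tag{6}$$

We prove by induction on $k$ that $y^1,\dots,y^k\in\mathcal G$, that $x^k\in\mathcal G$, and that

$$A_kh_i(x^k)\le A_0h_i(x^0)+W_{i,k}\qquad(0\le i\le m). \tag{7}$$

By Lemma B.1, (4) and $A_0\Delta=21E$, this statement implies

$$h_0(x^k)\le\frac{30E}{A_k},\qquad 2\Lambda g_i(x^k)\le h_i(x^k)\le-\frac{12E}{A_k}\quad(i\in[m]). \tag{8}$$

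The case $k=0$ is immediate. Assume the statement for $k-1$.

**Step 1: the query $y^k$ is safe.** For $k=1$ we have $y^1=x^0$, and $g_i(x^0)\le-\beta\le-E/(2\Lambda A_1)$.

Let $k\ge2$, and take any $w\in[x^{k-1},y^k]\cap\mathcal G$. Then $w=(1-\theta)x^{k-1}+\theta u^{k-1}$ for some $0\le\theta\le\theta_k$, and

$$\|w-y^{k-1}\|\le\|w-x^{k-1}\|+\|x^{k-1}-y^{k-1}\|\le(\theta_k+\theta_{k-1})D\le\tfrac52\theta_kD.$$

By (6), $\omega(\|w-y^{k-1}\|)\le7E/A_k$.

Since $u^{k-1}\in X_{k-1}$, item 1 of Lemma A.2 shows that $c_{i,k-1}(u^{k-1})$ and $f_{k-1}(u^{k-1})$ are at most $2b$. Also, $2b\theta\le4E/A_k$.

Assumption 2.2 applies to the pair $w,y^{k-1}\in\mathcal G$. Together with convexity, it gives

$$2\Lambda g_i(w)\le c_{i,k-1}(w)+\frac{7E}{A_k}\le(1-\theta)\,2\Lambda g_i(x^{k-1})+\frac{11E}{A_k}.$$

Using (8) and $1-\theta\ge A_{k-1}/A_k$, we conclude that

$$2\Lambda g_i(w)\le-\frac{E}{A_k}. \tag{9}$$

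The same computation for the objective gives

$$h_0(w)\le(1-\theta)h_0(x^{k-1})+\theta\,h_0(y^{k-1})+\frac{11E}{A_k}.$$

Here $h_0(x^{k-1})\le\frac{30}{21}\Delta$, $h_0(y^{k-1})\le4\Delta$ and $\theta\le\frac23$. Hence

$$h_0(w)\le\Big(\frac13\cdot\frac{30}{21}+\frac23\cdot4+\frac{11}{21}\Big)\Delta=\frac{77}{21}\Delta<4\Delta.$$

Lemma A.1 gives $y^k\in\mathcal G$. Inequality (9) with $w=y^k$ is the claimed margin.

**Step 2: the point $x^k$ is feasible and satisfies (7).** Lemma B.1 now applies at index $k$. In particular, $u^k$ and $x^k$ are defined. Consider the convex functions

$$U_i(w)=\bar h_{i,k}(w)+\omega(\|w-y^k\|),\qquad0\le i\le m.$$

By Assumption 2.2, $h_i\le U_i$ on $\mathcal G$.

We bound $U_i$ at both ends of the segment $[x^{k-1},x^k]$. By convexity, $\bar h_{i,k}(x^{k-1})\le h_i(x^{k-1})$. The induction hypothesis therefore gives

$$A_kU_i(x^k)=A_{k-1}\bar h_{i,k}(x^{k-1})+k\,\bar h_{i,k}(u^k)+A_k\,\omega(\|x^k-y^k\|)\le A_0h_i(x^0)+W_{i,k}. \tag{10}$$

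At the other end, $\|x^{k-1}-y^k\|\le\theta_kD$, so (6) gives

$$U_i(x^{k-1})\le h_i(x^{k-1})+\frac{E}{A_k}.$$

By Lemma B.1 and (8), both end values are negative for $i\in[m]$. For $i=0$, both are at most $\frac{31}{21}\Delta$. Since $U_i$ is convex, the same bounds hold on the whole segment.

Consequently, every $w\in[x^{k-1},x^k]\cap\mathcal G$ satisfies $h_0(w)<4\Delta$ and

$$2\Lambda g_i(w)\le h_i(w)\le U_i(w)<0\qquad(i\in[m]).$$

Lemma A.1 gives $x^k\in\mathcal G$. Then $h_i(x^k)\le U_i(x^k)$, and (10) yields (7).

This completes the induction. The bound on $f(x^k)-f^*$ is the first part of (8). ∎

### C.2 Proof of Theorem 3.2

The choice of $N$ makes both $LD^2$ and $(MD+\Sigma\sqrt\iota)N^{3/2}$ at most $\varepsilon N^2/120=E/2$. So (2) holds. Theorem 3.1 gives strict feasibility of the queries, $x^N\in\mathcal F$, and $f(x^N)-f^*\le60E/N^2=\varepsilon$. ∎

### C.3 Proof of Theorem 4.1

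We claim that, if all earlier stages succeed, then

$$f(z^s)-f^*\le4\varepsilon_s,\qquad g_i(z^s)\le-2^{-s}\beta\quad(i\in[m]).$$

This holds for $s=0$. Assume it for $s$.

The domain of stage $s$ has diameter at most $2R_s$ and contains a solution of (1), so the optimal value is unchanged. The ratio of gap to margin is $4\varepsilon_s/(2^{-s}\beta)=2\Lambda$. Assumption 2.2 is needed only on $\mathcal F(16\varepsilon_s)$. Theorems 3.1 and 3.2 therefore give the stated safety and cost, and $\bar x^s\in\mathcal F(\varepsilon_s)$, except with conditional probability $2^{s-J}\delta$.

By convexity,

$$f(z^{s+1})-f^*\le\varepsilon_s+2^{-s-1}\Delta=4\varepsilon_{s+1},\qquad g_i(z^{s+1})\le-2^{-s-1}\beta.$$

This proves the claim. The failure probabilities sum to less than $\delta$, and $\varepsilon_{J-1}\le\varepsilon$. ∎

## Appendix D. Proof of Theorem 5.1

Let $\rho=D/4$, and let $B$ be the ball of radius $\rho$ centered at the origin. Suppose that $\varphi_1,\dots,\varphi_m$ are convex and nonnegative on $B$, with $\varphi_i(0)\le6\varepsilon$. Their *epigraph problem* has

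$$X=B\times[0,D/2],\qquad f(z,t)=\frac{2\Delta t}{D},\qquad g_i(z,t)=\frac2\Lambda\big(\varphi_i(z)-f(z,t)\big),\qquad x^0=(0,D/2).$$

Since $6\varepsilon\le\Delta/2$, Assumption 2.1 holds. The optimal value is $\min_B\max_i\varphi_i$.

### D.1 Part (a)

We use an exact oracle and a smoothed resisting construction in the manner of Guzmán & Nemirovski (2015). Put

$$n=N+1,\qquad G=\frac{4\varepsilon\sqrt n}{\rho},\qquad a=\frac{\rho}{4n^{3/2}},\qquad K=\frac{4G}a=\frac{64\varepsilon n^2}{\rho^2}.$$

For orthonormal vectors $e_1,\dots,e_n\in\mathbb R^{2n}$, define

$$\psi(z)=6\varepsilon+G\max_{j\le n}\big(\langle e_j,z\rangle-ja\big),\qquad\varphi(z)=\min_w\Big\{\psi(w)+\frac K2\|w-z\|^2\Big\}.$$

The Moreau envelope $\varphi$ is convex, $K$-smooth and $G$-Lipschitz. The minimizing $w$ lies within $G/K=a/4$ of $z$, and $\psi-\varepsilon/8\le\varphi\le\psi$.

Note that $Gna=\varepsilon$ and $G\rho/\sqrt n=4\varepsilon$. Bounding the maximum from below by the average gives $\psi\ge\varepsilon$ on $B$, so $\varphi\ge0$ there. Also $\varphi(0)\le6\varepsilon$. Evaluating at $-\rho n^{-1/2}\sum_je_j$ gives $\min_B\varphi\le2\varepsilon$.

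Let $z_1,\dots,z_n$ be the $N$ queries followed by the output, or their first components in the epigraph problem. After seeing $z_k$, choose $e_k$ orthogonal to $z_1,\dots,z_k$ and to $e_1,\dots,e_{k-1}$.

Within distance $a/2$ of $z_k$, every piece of $\psi$ with index $j>k$ is at most the piece with index $k$. So $\varphi(z_k)$ and $\nabla\varphi(z_k)$ depend only on $e_1,\dots,e_k$, and the answers are consistent. At the output,

$$\varphi(z_n)\ge6\varepsilon-Gna-\varepsilon/8>\min_B\varphi+\varepsilon.$$

The method therefore fails on two problems:

- the problem with $X=B$, $x^0=0$, $f=\varphi$ and $g_i\equiv-\beta$;
- the epigraph problem with all $\varphi_i=\varphi$.

The first satisfies Assumption 2.2 if $K\le L_f$ or $2G\le M_f$. The second does if $K\le\Lambda L_g/2$ or $2G\le\Lambda M_g/2$. For a correct method, none of these four conditions can hold. Hence $K>L/5$ and $2G>M/5$, that is,

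$$n>D\sqrt{\frac{L}{5120\,\varepsilon}}\qquad\text{and}\qquad n>\Big(\frac{MD}{160\,\varepsilon}\Big)^2.$$

This proves (a).

### D.2 Part (b)

We use the Bretagnolle–Huber inequality (Tsybakov, 2009, Chapter 2): for probability measures $P,Q$ and any event $\mathcal A$,

$$P(\mathcal A)+Q(\mathcal A^c)\ge\tfrac12e^{-\mathrm{KL}(Q\|P)}.$$

Thus a test with both error probabilities at most $\delta$ requires $\mathrm{KL}(Q\|P)\ge\log\frac1{4\delta}$. Note that a Gaussian variable $\mathcal N(0,s^2/4)$ has size at most $s$. We may assume that the noise level in question is positive.

*Noise in the objective gradient.* Take $X=[-D/2,D/2]$, $x^0=0$, $g_i\equiv-\beta$ and $f(z)=\pm4\varepsilon z/D$. Add $\mathcal N(0,\sigma_f^2/4)$ noise to the gradient. The two problems have disjoint sets of $\varepsilon$-solutions, and each query contributes $128\varepsilon^2/(\sigma_fD)^2$ to the divergence. Hence

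$$N\ge\frac{\sigma_f^2D^2}{128\,\varepsilon^2}\log\frac1{4\delta}.$$

*Noise in the constraint values.* Take epigraph problems with constant functions $\varphi_i$, and add independent $\mathcal N(0,\nu^2/4)$ noise to the constraint values. Under $P$, all $\varphi_i$ vanish. Under $Q$, one uniformly random $\varphi_j$ equals $2\varepsilon$ and the others vanish. A correct output has $f\le\varepsilon$ under $P$ and $f\ge2\varepsilon$ under $Q$, so it defines a test.

After subtracting the known terms, the method observes $N$ independent Gaussian vectors, regardless of where it queries. Under $Q$, coordinate $j$ is shifted by $\vartheta=8\varepsilon/(\Lambda\nu)$ standard deviations. By Jensen's inequality and a direct computation,

$$e^{\mathrm{KL}(Q\|P)}\le\mathbb E_P\Big(\frac{dQ}{dP}\Big)^2=1+\frac{e^{N\vartheta^2}-1}{m}.$$

Therefore $e^{N\vartheta^2}\ge m\big(\frac1{4\delta}-1\big)\ge\frac m{8\delta}$, that is,

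$$N\ge\frac{\Lambda^2\nu^2}{64\,\varepsilon^2}\log\frac m{8\delta}.$$

Since $\delta\le1/16$, the two bounds together prove (b). ∎
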